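# A local converse theorem modulo ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $\ell\neq p$ be a prime. We prove that cuspidal $\overline{\mathbb F}_\ell$-representations of $\mathrm{GL}_n(F)$ are determined by their ordinary, field-valued Rankin–Selberg $\varepsilon$-factors. We also determine exactly when two generic representations have the same $\gamma$-factors. The proof uses twists of rank larger than $n$ and Kloosterman sheaves modulo $\ell$. Jacquet's bound $n/2$ on the rank of the twists fails for every $F$ and $\ell$. Finally, local factors of pairs do not in general characterize the local Langlands correspondence modulo $\ell$: they fail to do so for $F=\mathbb Q_2$ and $\ell=3$.

## 1. Introduction

Let $F$ be a non-archimedean local field, of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $\ell\ne p$ be a prime and $k=\overline{\mathbb F}_\ell$. Fix a nontrivial character $\psi:F\to k^\times$ and a square root of $q$. Representations are smooth and over $k$ unless we say otherwise. Generic, cuspidal and supercuspidal representations are irreducible. Supercuspidal implies cuspidal, and cuspidal implies generic. A representation of $\mathrm{GL}_m(F)$ is said to have *rank* $m$.

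Vignéras' correspondence [V3] gives a bijection $\pi\mapsto V(\pi)$ from generic representations of rank $n$ to semisimple $n$-dimensional representations of the Weil group $W_F$. It takes the supercuspidal support of $\pi$ to the irreducible summands of $V(\pi)$, and it is defined by reduction from characteristic zero. Kurinczuk and Matringe [KM1] constructed Rankin–Selberg factors $L(X,\pi,\tau)$, $\varepsilon(X,\pi,\tau)$ and $\gamma(X,\pi,\tau)$ in $k(X)$, partly in the hope of characterizing this correspondence. Two questions arise. Do these factors determine representations? Do they determine the correspondence?

### Previous results

Over $\mathbb C$ both answers are yes. Henniart [He] proved this using twists of rank at most $n-1$. Chai [Ch] and Jacquet–Liu [JL] proved Jacquet's conjecture that rank at most $n/2$ suffices. Modulo $\ell$, the following was known.

* Vignéras [V2] conjectured a characterization by *modified* factors, and proved it for $n=2$.
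* Moss [Mo] showed that Henniart's converse theorem is false modulo $\ell$. For $q=5$ and $\ell=2$, he found two cuspidal representations of $\mathrm{GL}_2(F)$ in different blocks with the same $\gamma$-factors against all characters. He asked which blocks are identified by $\gamma$-factors. He proved a converse theorem using twists, and $\gamma$-factors, with coefficients in Artin local $k$-algebras.
* Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss and Zhang [B+] gave counterexamples for $\mathrm{GL}_2(\mathbb F_q)$. They proved a converse theorem for $\mathrm{GL}_n(\mathbb F_q)$, again with nilpotent coefficients.
* Kurinczuk and Matringe [KM2] refined the correspondence so that it preserves all three factors of generic pairs, as well as twists, duals and central characters. They asked to what extent these properties characterize it.

To my knowledge, no converse theorem for the field-valued factors of [KM1] was known for general $\ell$, even when $n=2$.

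### New results

**Theorem A.** *There is an integer $M=M(n,q,\ell)$ with the following property. If $\pi,\pi'$ are cuspidal representations of $\mathrm{GL}_n(F)$ and*
$$\varepsilon(X,\pi,\tau)=\varepsilon(X,\pi',\tau)$$
*for all supercuspidal $\tau$ of rank $m$ with $n<m\le M$, then $\pi\simeq\pi'$.*

In this range of ranks $\varepsilon=\gamma$. So neither nilpotent coefficients nor modified factors are needed.

For generic representations we find exactly what the factors detect. Let $I_F\supset P_F$ be the inertia and wild inertia groups. The stabilizer in $W_F$ of an irreducible representation $\alpha$ of $P_F$ is $W_{E_\alpha}$, for a finite tame extension $E_\alpha/F$. Moreover $\alpha$ extends to a representation $\rho_\alpha$ of $W_{E_\alpha}$. For a representation $V$ of $W_F$, put
$$V_\alpha=\mathrm{Hom}_{P_F}(\rho_\alpha,V).$$
This is a tame representation of $W_{E_\alpha}$. Write $\pi_b$ for the banal part of $\pi$, as in [KM1].

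**Theorem B.** *Let $\pi,\pi'$ be generic representations of $\mathrm{GL}_n(F)$, with parameters $V,V'$. The following are equivalent.*

*(a) $\varepsilon(X,\pi,\tau)=\varepsilon(X,\pi',\tau)$ for all supercuspidal $\tau$ of sufficiently large rank.*

*(b) The same equality holds for all supercuspidal $\tau$ of rank $m$ with $n<m\le M$.*

*(c) $V|_{I_F}\simeq V'|_{I_F}$, and $\det V_\alpha=\det V'_\alpha$ for every $\alpha$.*

*Moreover, $\gamma(X,\pi,\tau)=\gamma(X,\pi',\tau)$ for all generic $\tau$ of all ranks if and only if (c) holds and $\pi_b\simeq\pi'_b$.*

The condition $V|_{I_F}\simeq V'|_{I_F}$ says that $\pi$ and $\pi'$ have inertially equivalent supercuspidal supports, that is, lie in the same block. Thus $\gamma$-factors separate all blocks once all twists are allowed.

Twists of small rank do not suffice, even for supercuspidal representations.

**Theorem C.** *(1) For every $F$ and every $\ell\neq p$, there are infinitely many $n$ with the following property. The group $\mathrm{GL}_n(F)$ has two non-isomorphic supercuspidal representations with the same central character and the same $\gamma$-factors against all generic $\tau$ of rank at most $n/2$.*

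*(2) If $q=17$ and $\ell=2$, then $\mathrm{GL}_2(F)$ has two non-isomorphic supercuspidal representations with the same $\gamma$-factors against all generic $\tau$ of rank at most $2$.*

So twists of rank greater than $n$ cannot be avoided in general, and Henniart's inductive proof of the uniqueness of the correspondence is unavailable. In fact uniqueness can fail.

**Theorem D.** *Suppose that $Q_0<Q$ are powers of $p$ such that $Q$ is a power of both $q$ and $Q_0$, and $(Q-1)/(Q_0-1)$ is a power of $\ell$. Then there is a rank-preserving permutation $\pi\mapsto\pi^*$ of the generic representations of the groups $\mathrm{GL}_n(F)$ such that:*

1. *it is the identity in rank $1$, preserves central characters, and commutes with character twists, contragredients and supercuspidal support;*
2. *the $L$-, $\varepsilon$- and $\gamma$-factors of $(\pi^*,\tau^*)$ equal those of $(\pi,\tau)$, for all generic $\pi,\tau$;*
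3. *$\pi^*\not\simeq\pi$ for supercuspidal $\pi$ of infinitely many ranks.*

The hypothesis holds, for example, when $(F,\ell)$ is $(\mathbb Q_2,3)$, $(\mathbb Q_2,5)$, $(\mathbb Q_2,7)$, $(\mathbb Q_3,2)$ or $(\mathbb Q_5,31)$. Extend $*$ by the identity on non-generic representations and compose it with the correspondence of [KM2]. The result is a different correspondence with all the properties listed in [KM2, Main Theorem 2]. So those properties do not in general characterize the correspondence, and some modification of the factors, as in Vignéras' conjecture, is necessary.

I make no attempt to optimize $M$. I do not decide whether uniqueness holds when the hypothesis of Theorem D fails.

### Method

We reduce Theorem B to a statement about Gauss sums modulo $\ell$. In characteristic zero, Yun [NZ, Appendix] used Kloosterman sheaves to distinguish characters by their twisted Gauss sums. Modulo $\ell$ there are no weights, and Fourier inversion fails because the group algebra of a finite multiplicative group can have nilpotents. We pass to extensions of large prime degree. There the nilpotents are killed by an $\ell$-power map that is independent of the degree. This map takes a Kloosterman function to another Kloosterman function, whose sheaf is still irreducible modulo $\ell$. Chebotarev's theorem then replaces the theory of weights.

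## 2. Preliminaries

### 2.1 Weil groups

For a finite separable extension $E/F$, let $\mathfrak o_E$, $\mathfrak p_E$, $\kappa_E$ and $\varpi_E$ be the ring of integers, its maximal ideal, the residue field and a uniformizer. Let $E_r/E$ be the unramified extension of degree $r$. We identify characters of $W_E$ and of $E^\times$, with uniformizers corresponding to geometric Frobenius elements. Let $\nu$ be the unramified character with $\nu(\varpi_F)=q^{-1}$. Let $R(E)$ be the Grothendieck ring of finite-dimensional representations of $W_E$. We often omit restriction functors.

Call a representation *tame* if $P_E$ acts trivially, and *wild* if it has no nonzero $P_E$-invariants. Every representation is the direct sum of a tame and a wild one. Slopes and the Swan conductor $\mathrm{sw}$ depend only on the restriction to $P_E$, and $\mathrm{sw}$ takes integer values [Ka, Ch. 1]. An irreducible representation has a single slope, namely $\mathrm{sw}/\dim$.

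We use the following standard consequences of Clifford theory; see [KM2, §§3.2–3.3] and [BH].

**(W1)** For a tame character $\Theta$ of $E_r^\times$, let $\theta$ be the induced character of $\kappa_{E_r}^\times$, and put $\sigma(\Theta)=\mathrm{Ind}_{E_r/E}\Theta$. The dimension of each constituent of $\sigma(\Theta)$ is the size of the $\mathrm{Gal}(E_r/E)$-orbit of $\theta$. Every tame irreducible representation of dimension $r$ is some $\sigma(\Theta)$, with $\Theta$ unique up to conjugacy. We have $\det\sigma(\Theta)=\Theta|_{E^\times}\cdot\det\sigma(1)$.

**(W2)** We have $V\simeq\bigoplus_\alpha\mathrm{Ind}_{E_\alpha/F}(\rho_\alpha\otimes V_\alpha)$, the sum being over conjugacy classes of $\alpha$. The map $\sigma\mapsto\mathrm{Ind}_{E_\alpha/F}(\rho_\alpha\otimes\sigma)$ is a bijection from tame irreducible representations of $W_{E_\alpha}$ to irreducible representations of $W_F$ containing $\alpha$.

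**(W3)** For an irreducible $\rho=\mathrm{Ind}_{E_\alpha/F}(\rho_\alpha\otimes\sigma)$, put $f(\rho)=[\kappa_{E_\alpha}:\kappa_F]\dim\sigma$. An unramified character $\chi$ satisfies $\chi\rho\simeq\rho$ if and only if $\chi^{f(\rho)}=1$. The representation $\rho$ lifts to $\overline{\mathbb Q}_\ell$, and the same criterion holds for the lift.

**(W4)** Two irreducible representations with a common constituent on inertia are unramified twists of each other. Hence the kernel of restriction to inertia on $R(E)$ is spanned by the elements $(\chi-1)\sigma$, with $\chi$ unramified and $\sigma$ irreducible.

By (W2) and Mackey's formula, $Y\in R(F)$ restricts to zero on inertia if and only if every $Y_\alpha$ does.

### 2.2 Local constants

Deligne [De, §§5–6] defines constants $\varepsilon_0(Z,\psi,dx)$, multiplicative in $Z$ and compatible with reduction modulo $\ell$. In characteristic zero, $\varepsilon_0(Z)=\varepsilon(Z)\det(-\mathrm{Frob}\mid Z^{I})$. If $\psi^0$ is trivial on $\mathfrak p_E$ but not on $\mathfrak o_E$, and $\xi$ is a character of Swan conductor $s$, then
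$$\varepsilon_0(\xi,\psi^0,dx)=\int_{\varpi_E^{-s}\mathfrak o_E^\times}\xi^{-1}(x)\psi^0(x)\,dx.\tag{1}$$

Put $\psi_E=\psi\circ\mathrm{Tr}_{E/F}$. For $Y\in R(E)$ of dimension $0$, put $e_E(Y)=\varepsilon_0(Y,\psi_E,dx)\in k^\times$. This is independent of $dx$ and has the following properties.

**(E1)** $e_E(\mathrm{Ind}_{K/E}Y)=e_K(Y)$ for $Y\in R(K)$ of dimension $0$.

**(E2)** Replacing $\psi_E(x)$ by $\psi_E(ax)$ multiplies $e_E(Y)$ by $\det Y(a)$.

**(E3)** There is an integer $d_E$ such that $e_E((\chi-1)Z)=\chi(\varpi_E)^{\mathrm{sw}Z+d_E\dim Z}$ for all unramified $\chi$ and all $Z\in R(E)$.

**(E4)** (Deligne–Henniart [DH, Theorem 4.6].) Let $\Omega$ be irreducible of slope $s>0$. There is $c_\Omega\in E^\times$ such that
$$e_E(S\otimes\Omega)=\det S(c_\Omega)$$
for every $S\in R(E)$ of dimension $0$ whose constituents have slopes $<s/2$.

The last result is proved in characteristic zero. It follows over $k$ by lifting $\Omega$ and the constituents of $S$, since lifts have the same slopes and $\varepsilon=\varepsilon_0$ for wild representations. For tame $S$, it extends by multiplicativity to every virtual wild $\Omega$.

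If $T\in R(E)$ is tame and restricts to zero on inertia, then (W4) and (E3) give
$$e_E(T\otimes Z)=\det T(\varpi_E)^{\mathrm{sw}Z+d_E\dim Z}\qquad(Z\in R(E)).\tag{2}$$

Fix a nontrivial character $\psi_0:\mathbb F_p\to k^\times$. For a finite field $\mathbb F$ of characteristic $p$ and a character $\theta:\mathbb F^\times\to k^\times$, put
$$g(\theta)=-\sum_{x\in\mathbb F^\times}\theta(x)\psi_0(\mathrm{Tr}_{\mathbb F/\mathbb F_p}x).$$
Then $g(1)=1$ and $g(\theta^p)=g(\theta)$. For $\theta\ne1$ we have $g(\theta)g(\theta^{-1})=\theta(-1)|\mathbb F|$. In particular $g(\theta)\neq0$.

Choose $c_E\in E^\times$ so that $\psi^0(x)=\psi_E(x/c_E)$ is trivial on $\mathfrak p_E$ and induces $\psi_0\circ\mathrm{Tr}$ on $\kappa_E$. Give $\mathfrak p_E$ volume $1$. For tame $Z$, put $G_E(Z)=(-1)^{\dim Z}\varepsilon_0(Z,\psi^0,dx)$.

By (1), $G_E(\Theta)=g(\theta^{-1})$ for a tame character $\Theta$. Also $G_E\circ\mathrm{Ind}_{E_r/E}=G_{E_r}$: this holds in dimension $0$, and both sides equal $1$ on the trivial character. Therefore
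$$G_E(\sigma(\Theta))=g(\theta^{-1}),\qquad e_E(Y)=\det Y(c_E)\,G_E(Y)\tag{3}$$
for tame $Y$ of dimension $0$. In particular $G_E(Z)$ depends only on $Z|_{I_E}$.

### 2.3 Rankin–Selberg factors

We normalize the factors as in [JPSS]; they are symmetric in $\pi$ and $\tau$. We use three results of [KM1].

**(R1)** The $\gamma$-factors commute with reduction modulo $\ell$, and are multiplicative over supercuspidal supports in both variables (Theorem 3.13 and §4.1).

**(R2)** If $\tau$ is supercuspidal of rank greater than that of $\pi$, then $L(X,\pi,\tau)=1$ (Lemmas 4.3, 4.4 and Theorem 4.9). Hence $\varepsilon(X,\pi,\tau)=\gamma(X,\pi,\tau)$.

**(R3)** $L(X,\pi,\tau)=L(X,\pi_b,\tau_b)$ (Theorem 4.19). Here $V(\pi_b)$ is obtained from $V(\pi)$ by removing the largest summand invariant under twisting by $\nu$ (§2.6).

Let $\varepsilon_0(X,Z)$ be the monomial whose value at $X=\chi(\varpi_F)$ is $\varepsilon_0(\chi Z,\psi,dx)$ for all unramified $\chi$, with $dx$ self-dual. For irreducible $\rho,\sigma$, put
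$$D(X,\rho,\sigma)=\frac{1-(zX)^f}{q^{-f}-(zX)^f}$$
if $\rho\simeq\chi\sigma^\vee$ with $\chi$ unramified, where $z=\chi(\varpi_F)$ and $f=f(\rho)$. Otherwise put $D(X,\rho,\sigma)=1$. Extend $D$ bimultiplicatively to $R(F)\times R(F)$.

**Lemma 2.1.** *For generic $\pi,\tau$,*
$$\gamma(X,\pi,\tau)=\varepsilon_0\big(X,V(\pi)\otimes V(\tau)\big)\,D\big(X,V(\pi),V(\tau)\big).$$

*Proof.* By (R1) we may assume that $\rho=V(\pi)$ and $\sigma=V(\tau)$ are irreducible. Choose lifts $\tilde\rho,\tilde\sigma$, with $\tilde\rho=\tilde\chi\tilde\sigma^\vee$ for an unramified lift $\tilde\chi$ of $\chi$ if $\rho\simeq\chi\sigma^\vee$. By [V3], they are the parameters of cuspidal lifts of $\pi$ and $\tau$. The correspondence in characteristic zero preserves $\gamma$-factors of pairs. So $\gamma(X,\pi,\tau)$ is the reduction of $\gamma(X,\tilde\rho\otimes\tilde\sigma)$.

In characteristic zero,
$$\gamma(X,Z)=\varepsilon_0(X,Z)\prod_a\frac{1-aX}{q^{-1}-aX},$$
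where $a$ runs over the Frobenius eigenvalues on $Z^{I_F}$. Take $Z=\tilde\rho\otimes\tilde\sigma$. If $\rho\simeq\chi\sigma^\vee$, then by (W3) the eigenvalues are $\tilde\chi(\varpi_F)$ times the $f$-th roots of unity. Otherwise there are none. ∎

## 3. Gauss sums modulo ℓ

Let $\mathbb F$ be a finite field of characteristic $p$. Let $\mathbb F_r$ be its extension of degree $r$, and $N:\mathbb F_r^\times\to\mathbb F^\times$ the norm. For a character $a$ of $\mathbb F^\times$ and a character $\theta$ of $\mathbb F_r^\times$, write $\theta a$ for $\theta\cdot(a\circ N)$. Call $\theta$ *new* if it does not factor through $N$.

**Proposition 3.1.** *Let $A\ne B$ be finite multisets of characters $\mathbb F^\times\to k^\times$, and let $u\in\mathbb F^\times$. For every sufficiently large prime $r$, there is no $C\in k^\times$ such that*
$$\theta(u)\prod_{a\in A}g(\theta a)=C\prod_{b\in B}g(\theta b)\tag{4}$$
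*for all new characters $\theta:\mathbb F_r^\times\to k^\times$.*

*Proof.* Adding the trivial character to both multisets, we may assume that both are nonempty.

*Step 1: Kloosterman sheaves.* Let $A=\{a_1,\dots,a_s\}$ be any nonempty multiset, and take Teichmüller lifts of the $a_i$ and of $\psi_0$. By [Ka, Theorems 4.1.1 and 7.4.1], there is a lisse $\ell$-adic sheaf of rank $s$ on $\mathbb G_m/\mathbb F$ with these properties:

* the trace of $\mathrm{Frob}_x$, for $x\in\mathbb F_r^\times$, is
$$(-1)^{s-1}\sum_{x_1\cdots x_s=x}\ \prod_i a_i(Nx_i)\,\psi_0(\mathrm{Tr}_{\mathbb F_r/\mathbb F_p}x_i);$$
* at $\infty$ it is wild, with Swan conductor $1$;
* at $0$ it is tame, and its semisimplified local monodromy is the sum of the Kummer characters attached to the $a_i$.

Reducing a stable lattice gives a representation $\mathcal K_A$ of $\pi_1(\mathbb G_m/\mathbb F)$ over $k$, with finite image and the same three properties. Every nonzero subquotient of $\mathcal K_A$ under inertia at $\infty$ has a positive integer Swan conductor. Since the total is $1$, the representation $\mathcal K_A$ is geometrically irreducible.

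In the group algebra $k[\mathbb F_r^\times]$, put
$$f_A=\prod_{a\in A}\Big(-\sum_x a(Nx)\psi_0(\mathrm{Tr}\,x)[x]\Big)=-\sum_x\mathrm{tr}\,\mathcal K_A(\mathrm{Frob}_x)\,[x].$$
Then $\theta(f_A)=\prod_{a\in A}g(\theta a)$ for every character $\theta$.

*Step 2: removing nilpotents.* Let $\lambda$ be the largest power of $\ell$ dividing $|\mathbb F^\times|$, and let $r>\ell$ be prime. Then $|\ker N|$ is prime to $\ell$. Indeed, if $|\mathbb F|\equiv1\pmod\ell$, it is congruent to $r$. Otherwise $|\mathbb F|^r\not\equiv1\pmod\ell$, because $r$ is prime to $\ell-1$. So the $\ell$-Sylow subgroup of $\mathbb F_r^\times$ has order $\lambda$, and the prime-to-$\ell$ part $H$ of $\mathbb F_r^\times$ contains $\ker N$.

Suppose that (4) holds. Let $\lambda A$ denote $A$ with all multiplicities multiplied by $\lambda$. Put
$$h=\big([u]f_A-Cf_B\big)^\lambda=[u^\lambda]f_{\lambda A}-C^\lambda f_{\lambda B}.$$
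Since $(\sum c_x[x])^\lambda=\sum c_x^\lambda[x^\lambda]$, we have $h\in k[H]$.

Let $z\in\ker N$. Every character $\theta$ kills $([z]-1)h$: if $\theta$ is new then $\theta(h)=0$, and otherwise $\theta(z)=1$. Every character of $H$ extends to $\mathbb F_r^\times$, and $k[H]$ is semisimple. Hence $([z]-1)h=0$.

Let $\mathcal K$ be the pullback of $\mathcal K_{\lambda A}$ by $x\mapsto u^{-\lambda}x$, and let $\mathcal K'=\mathcal K_{\lambda B}$. These representations do not depend on $r$. Put
$$\Delta=\mathrm{tr}\,\mathcal K-C^\lambda\,\mathrm{tr}\,\mathcal K'.$$
We have shown that $\Delta(\mathrm{Frob}_x)$ depends only on $Nx$, for $x\in\mathbb F_r^\times$.

*Step 3: Chebotarev.* Choose a finite quotient $\Gamma$ of $\pi_1(\mathbb G_m/\mathbb F)$ through which $\mathcal K$, $\mathcal K'$ and the Kummer cover $y^{|\mathbb F|-1}=x$ all factor. The cover gives a homomorphism $\mathbf n:\Gamma\to\mathbb F^\times$ with $\mathbf n(\mathrm{Frob}_x)=Nx$. Let $\Gamma_0\subset\Gamma$ be the image of the geometric fundamental group. Let $\Gamma_r$ be the coset of $\Gamma_0$ containing the elements $\mathrm{Frob}_x$, for $x\in\mathbb F_r^\times$.

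By Chebotarev's theorem for curves over finite fields, for all large $r$ every element of $\Gamma_r$ is conjugate to some such $\mathrm{Frob}_x$. The threshold does not depend on $C$. For such $r$, the restriction of $\Delta$ to $\Gamma_r$ factors through $\mathbf n$.

Let $P\subset\Gamma_0$ be the image of wild inertia at $\infty$. It is a $p$-group killed by $\mathbf n$, and it has no nonzero invariants in $\mathcal K$ or $\mathcal K'$. So for $\delta\in\Gamma_r$,
$$\Delta(\delta)=\frac1{|P|}\sum_{w\in P}\Delta(w\delta)=0.$$

Fix $\delta\in\Gamma_r$. By linearity,
$$\mathrm{tr}\big(\mathcal K(t)\mathcal K(\delta)\big)=C^\lambda\,\mathrm{tr}\big(\mathcal K'(t)\mathcal K'(\delta)\big)\qquad\text{for all }t\in k[\Gamma_0].$$
Both $\mathcal K$ and $\mathcal K'$ are simple $k[\Gamma_0]$-modules. If they were not isomorphic, the density theorem would give $t$ with $\mathcal K'(t)=0$ and $\mathrm{tr}(\mathcal K(t)\mathcal K(\delta))=1$, a contradiction. So they are isomorphic.

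Comparing Jordan–Hölder factors of the local monodromy at $0$ gives $\lambda A=\lambda B$ as multisets. This contradicts $A\ne B$. ∎

## 4. The converse theorem for Weil groups

**Theorem 4.1.** *Let $V,V'$ be semisimple $n$-dimensional representations of $W_F$, and put $Y=V-V'$.*

*(1) If condition (c) of Theorem B holds, then $e_F(Y\otimes Z)=1$ for all $Z\in R(F)$.*

*(2) There is $r_0=r_0(n,q,\ell)>\max(n^2,p,\ell)$ with the following property. Let $r\ge r_0$ be prime. If $e_F(Y\otimes Z)=1$ for all irreducible $Z$ with $r/n\le\dim Z\le n\cdot n!\cdot r$, then (c) holds.*

*Proof of (1).* Each $Y_\alpha$ restricts to zero on inertia and has trivial determinant. By (W2), (E1) and (2),
$$e_F(Y\otimes Z)=\prod_\alpha e_{E_\alpha}(Y_\alpha\otimes\rho_\alpha\otimes Z)=1.$$

*Proof of (2).* There are finitely many data $(\mathbb F,u,A,B)$ as in Proposition 3.1 with $|\mathbb F|\le q^{n\cdot n!}$ and $|A|,|B|\le n$. Choose $r_0>\max(n^2,p,\ell)$ so that the proposition holds for all of them and all primes $r\ge r_0$.

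Let $\alpha$ occur in $V$ or $V'$, and write $E=E_\alpha$. Then $[E:F]\dim\rho_\alpha\le n$. The decomposition into tame and wild parts reads
$$\rho_\alpha^\vee\otimes Y|_{W_E}=Y_\alpha+\Omega,$$
with $\Omega$ a virtual wild representation. For $S\in R(E)$, put $Z(S)=\mathrm{Ind}_{E/F}(\rho_\alpha^\vee\otimes S)$. By (E1),
$$e_F\big(Y\otimes Z(S)\big)=e_E\big((Y_\alpha+\Omega)\otimes S\big).\tag{5}$$

*Step 1: $Y$ restricts to zero on inertia.* Let $K/E$ be unramified of degree $n!$. By (W1), $V_\alpha$ and $V'_\alpha$ become sums of tame characters in $R(K)$. Let $A$ and $B$ be the corresponding multisets of characters of $\kappa_K^\times$.

Let $\theta$ be a new character of $\kappa_{K_r}^\times$, relative to $\kappa_K$. Let $\Theta$ be the tame character of $K_r^\times$ that induces $\theta$ and satisfies $\Theta(\varpi_K)=1$. Take $S=\mathrm{Ind}_{K_r/E}\Theta$. Since $r$ is prime, $\theta$ has at least $r$ conjugates. By (W1) and (W2), the constituents of $Z(S)$ have dimension between $r$ and $n\cdot n!\cdot r$. So the hypothesis, (5) and (E1) give
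$$e_K\big((Y_\alpha+\Omega)\otimes\mathrm{Ind}_{K_r/K}\Theta\big)=1.$$

Put $T=\mathrm{Ind}_{K_r/K}(\Theta-1)$. It follows that $e_K(Y_\alpha\otimes T)\,e_K(\Omega\otimes T)$ is independent of the new character $\theta$. The element $T$ is tame, of dimension $0$ and determinant $\Theta|_{K^\times}$. By (E4) over $K$ and by (3),
$$e_K(\Omega\otimes T)=\Theta(c_\Omega),\qquad e_K(Y_\alpha\otimes T)=\Theta(c_K)^{\dim Y_\alpha}\,\frac{G_{K_r}(Y_\alpha\otimes\Theta)}{G_{K_r}(Y_\alpha)}.$$
Write $c_\Omega c_K^{\dim Y_\alpha}$ as a power of $\varpi_K$ times a unit with residue $v\in\kappa_K^\times$. Then
$$\theta(v)\prod_{a\in A}g\big((\theta a)^{-1}\big)\Big/\prod_{b\in B}g\big((\theta b)^{-1}\big)$$
is independent of the new character $\theta$. Proposition 3.1, applied to the inverse characters and $u=v^{-1}$, gives $A=B$.

So $Y_\alpha$ restricts to zero on $I_K=I_E$. This holds for every $\alpha$, and hence $V|_{I_F}\simeq V'|_{I_F}$.

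*Step 2: $\det Y_\alpha=1$.* Choose a tame irreducible representation $S_0$ of $W_E$ of dimension $r$. One exists because the kernel of the norm $\kappa_{E_r}^\times\to\kappa_E^\times$ is nontrivial and of order prime to $\ell$. By (W2), $Z(S_0)$ is irreducible, of dimension between $r$ and $nr$.

Let $S_1$ be the representation of $W_E$ induced from a character of Swan conductor $1$ of $E(\varpi_E^{1/r})^\times$. It is wild, of dimension $r$ and Swan conductor $1$. So it is irreducible of slope $1/r$.

Let $Z$ be a constituent of $Z(S_1)$. By Mackey's formula, $Z$ and $\rho_\alpha^\vee\otimes S_1$ have a common constituent on $P_F=P_E$. Hence $\mathrm{Hom}_{P_E}(S_1,\rho_\alpha\otimes Z)\neq0$, and $1/r$ is a slope of the $W_E$-representation $\rho_\alpha\otimes Z$. Integrality of Swan conductors gives $\dim(\rho_\alpha\otimes Z)\ge r$. Thus $r/n\le\dim Z\le nr$.

Put $S=S_1-S_0$, so that $\dim S=0$ and $\mathrm{sw}\,S=1$. The hypothesis and (5) give
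$$e_E(Y_\alpha\otimes S)\,e_E(\Omega\otimes S)=1.$$

By Step 1 and (W4), $\Omega$ is an integer combination of elements $(\chi-1)\Omega_i$, with $\chi$ unramified and $\Omega_i$ wild irreducible of dimension at most $n^2$. The slope of $\Omega_i$ is at least $1/n^2>1/r$. Hence
$$\mathrm{sw}(\Omega_i\otimes S_1)=r\,\mathrm{sw}\,\Omega_i=\mathrm{sw}(\Omega_i\otimes S_0),$$
and (E3) gives $e_E(\Omega\otimes S)=1$. By (2), $e_E(Y_\alpha\otimes S)=\det Y_\alpha(\varpi_E)$. So the unramified character $\det Y_\alpha$ is trivial. ∎

## 5. Proofs of Theorems A and B

Let $r$ be the least prime that is at least $r_0$, and put $M=n\cdot n!\cdot r$. Note that $r/n>n$.

*Proof of Theorem B.* Put $Y=V-V'$. If $\tau$ is supercuspidal of rank greater than $n$, then (R2) and Lemma 2.1 give
$$\frac{\varepsilon(X,\pi,\tau)}{\varepsilon(X,\pi',\tau)}=\varepsilon_0\big(X,Y\otimes V(\tau)\big).$$
The value of the right side at $X=\chi(\varpi_F)$ is $e_F(Y\otimes\chi V(\tau))$. So Theorem 4.1(1) shows that (c) implies (a) and (b). Theorem 4.1(2) shows that (b) implies (c). Applied with a sufficiently large prime, it also shows that (a) implies (c).

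We turn to the last assertion. Equality of all $\gamma$-factors implies (a), so we may assume (c). Then for every generic $\tau$,
$$\frac{\gamma(X,\pi,\tau)}{\gamma(X,\pi',\tau)}=D\big(X,Y,V(\tau)\big).$$

Let $\rho$ be irreducible, and let $\ell^j$ be the largest power of $\ell$ dividing $f=f(\rho)$. By (W3), the order of $D(X,Y,\rho^\vee)$ at $X=1$ is
$$\ell^j\big([Y:\rho]-[Y:\nu\rho]\big),$$
where brackets denote multiplicities. So if all $\gamma$-factors agree, then $\nu Y=Y$.

Conversely, the $\nu$-orbit of $\rho$ has $o$ elements, where $o$ is the order of $q^f$ in $k^\times$. For irreducible $\sigma$, the product of the factors $D(X,\nu^i\rho,\sigma)$ over this orbit is either trivially $1$ or of the form
$$\prod_{i\bmod o}q^f\,\frac{1-q^{-if}(zX)^f}{1-q^{-(i-1)f}(zX)^f}=1.$$
So if $\nu Y=Y$, then all $\gamma$-factors agree. By (R3), $\nu Y=Y$ is equivalent to $\pi_b\simeq\pi'_b$. ∎

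*Proof of Theorem A.* By the classification of cuspidal representations ([V1, III.5.14], recalled in [KM1, §4.3]),
$$V(\pi)=\rho\oplus\nu\rho\oplus\dots\oplus\nu^{s-1}\rho$$
with $\rho$ irreducible. Here either $s=1$, or $s$ is a power of $\ell$ times the order $o$ of $q^f$ in $k^\times$, where $f=f(\rho)$. The parameter $V(\pi')$ has the same shape.

Theorem B gives (c). The condition on inertia and (W4) show that $V(\pi')\simeq\chi V(\pi)$ for an unramified character $\chi$. Put $z=\chi(\varpi_F)$. The determinant condition, for $\alpha$ contained in $\rho$, says that $z^{fs}=1$.

If $s=1$, then $\chi\rho\simeq\rho$ by (W3). Otherwise $z^{fo}=1$, since $k^\times$ has no $\ell$-torsion. Then $z^f$ is a power of $q^f$, so $\chi\rho\simeq\nu^i\rho$ for some $i$; and $V(\pi)$ is $\nu$-invariant. In both cases $V(\pi')\simeq V(\pi)$, and so $\pi'\simeq\pi$. ∎

**Corollary 5.1.** *Two integral cuspidal $\overline{\mathbb Q}_\ell$-representations of $\mathrm{GL}_n(F)$ have isomorphic reductions if and only if their $\varepsilon$-factors against every integral cuspidal representation of rank $m$, for $n<m\le M$, are congruent modulo the maximal ideal of $\overline{\mathbb Z}_\ell$.*

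*Proof.* Reductions of integral cuspidal representations are irreducible and cuspidal, and every cuspidal $k$-representation lifts [V1, Ch. III]. Apply (R1), (R2) and Theorem A. ∎

## 6. Proof of Theorem C

We first note a construction that is also used in §7. Let $E/F$ be unramified, and let $b\neq0$ generate $\kappa_E$ over $\kappa_F$. Choose a character $\eta$ of $E^\times$ with
$$\eta(1+y\varpi_F)=\psi_0\big(\mathrm{Tr}_{\kappa_E/\mathbb F_p}(b\bar y)\big)\qquad(y\in\mathfrak o_E).\tag{6}$$
It has slope $1$. Its $[E:F]$ Galois conjugates have distinct restrictions to the upper ramification group $W_F^1=W_E^1$.

*Proof of (1).* Let $m\ge3$ be odd and prime to $p\ell$. Let $E/F$ be unramified with $\ell m$ dividing $|\kappa_E^\times|$, and put $n=m[E:F]$. Let $\mu\subset E^\times$ be the group of roots of unity of order prime to $p$, and choose $\zeta\in\mu$ of order $\ell$. Let $K=E(\varpi_K)$ with $\varpi_K^m=\varpi_F$. This is a cyclic extension of $E$ of degree $m$.

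Let $\psi^0$ be the character of $E$ from §2.2. For $u\in\mu$, let $\xi_u$ be the character of $K^\times$ that is trivial on $\varpi_K$, $\mu$ and $1+\mathfrak p_K^2$, and satisfies
$$\xi_u(1+y\varpi_K)=\psi^0(muy)\qquad(y\in\mathfrak o_E).$$
It is trivial on $E^\times$, and its conjugates over $E$ are the $\xi_{\omega u}$ with $\omega^m=1$. So $\sigma_u=\mathrm{Ind}_{K/E}\xi_u$ is irreducible of slope $1/m$, and $\sigma_1\not\simeq\sigma_\zeta$. The element $T=\sigma_1-\sigma_\zeta$ has dimension $0$ and trivial determinant.

We claim that
$$e_E(T\otimes U)=1\quad\text{if $U$ is irreducible and its slope is not in }(0,2/m].\tag{7}$$
For slope greater than $2/m$, this is (E4).

Next let $U=\chi$ be a tame character, and put $\chi_K=\chi\circ N_{K/E}$. By (E2), we may compute with $\psi^0$. Apply (1) over $K$, writing $x=t\varpi_K^{-1}(1+y\varpi_K)$ modulo $1+\mathfrak p_K^2$. Since $\mathrm{Tr}_{K/E}\varpi_K^{-1}=0$, the constant $\varepsilon_0(\xi_u\chi_K)$ equals, up to a factor independent of $u$,
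$$\sum_{t\in\mu}\ \sum_{y\in\kappa_E}\chi_K(t\varpi_K^{-1})^{-1}\,\psi^0\big(m(t-u)y\big)=|\kappa_E|\,\chi_K(u\varpi_K^{-1})^{-1}.$$
We have $\chi_K(\zeta)=1$, because $k^\times$ has no $\ell$-torsion. So $e_E(T\otimes\chi)=1$.

Finally, a general tame $U$ differs from $\det U+(\dim U-1)\cdot 1$ by a tame element of dimension $0$ and trivial determinant. That element contributes $1$, by (E4) applied to $\sigma_1$ and $\sigma_\zeta$. This proves (7).

Now put $\rho_u=\mathrm{Ind}_{E/F}(\eta\sigma_u)$, with $\eta$ as in (6). The group $W_F^1$ acts on $\eta\sigma_u$ through $\eta$. By Clifford theory, $\rho_1$ and $\rho_\zeta$ are irreducible and non-isomorphic. They have dimension $n$ and the same determinant.

Let $Z$ be irreducible with $\dim Z\le n/2$. Suppose that $\eta Z|_{W_E}$ had a constituent of slope in $(0,2/m]$. By integrality of Swan conductors, its dimension would be at least $m/2$, hence at least $(m+1)/2$. The group $W_F^1$ would act trivially on it. Then each of the $[E:F]$ conjugates of $\eta^{-1}$ would occur at least $(m+1)/2$ times in $Z|_{W_F^1}$. This contradicts $\dim Z\le n/2$.

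So (7) and (E1) give $e_F((\rho_1-\rho_\zeta)\otimes Z)=1$. The same holds for all unramified twists of $Z$. By Lemma 2.1, the supercuspidal representations with parameters $\rho_1$ and $\rho_\zeta$ have the required properties. Varying $m$ gives infinitely many $n$. ∎

*Proof of (2).* Here $q^2-1=2^5\cdot9$. Every $k$-valued character $\theta$ of $\mathbb F_{17}^\times$ or $\mathbb F_{289}^\times$ therefore satisfies $\theta^{-1}=\theta^{17}$. So $g(\theta)^2=g(\theta)g(\theta^{-1})=1$ in $k$, and hence $g(\theta)=1$.

Let $\Theta,\Theta'$ be tame characters of $F_2^\times$ of orders $3$ and $9$, trivial on $\varpi_F$. Both are trivial on $F^\times$. The representations $\sigma(\Theta)$ and $\sigma(\Theta')$ are irreducible and non-isomorphic, and their difference $Y$ has trivial determinant.

If $Z$ is wild, then $e_F(Y\otimes Z)=1$ by (E4). If $Z$ is tame and irreducible of dimension at most $2$, then inertia acts on $Y\otimes Z$ through $\mathbb F_{289}^\times$. So all constituents of $Y\otimes Z$ have dimension at most $2$, and (3) gives $e_F(Y\otimes Z)=1$. Finally, $D=1$ because $q=1$ in $k$. Lemma 2.1 completes the proof. ∎

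## 7. Proof of Theorem D

The hypothesis implies that $Q=1$ in $k$, and that
$$\chi^{Q_0}=\chi\quad\text{for every character }\chi:\mathbb F_Q^\times\to k^\times.\tag{8}$$

### Construction

Let $E/F$ be a finite tame extension with $|\kappa_E|=Q$, and let $\sigma=\sigma(\Theta)$ be a tame irreducible representation of $W_E$. Let $\Theta^*$ be the character that equals $\Theta^{Q_0}$ on units and agrees with $\Theta$ at $\varpi_E$. By (8), $\Theta^*$ and $\Theta$ agree on $E^\times$. Put $\sigma^*=\sigma(\Theta^*)$.

By (W1), $\sigma^*$ is the unique tame irreducible representation such that:

* its characters on inertia are the $Q_0$-th powers of those of $\sigma$;
* $\det\sigma^*=\det\sigma$.

So $\sigma\mapsto\sigma^*$ is a dimension-preserving bijection. It commutes with duality, with conjugation of $E$, and, by (8), with twisting by tame characters. If $|\kappa_E|\neq Q$, put $\sigma^*=\sigma$.

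For an irreducible representation $\rho=\mathrm{Ind}_{E_\alpha/F}(\rho_\alpha\otimes\sigma)$ of $W_F$, define
$$\rho^*=\mathrm{Ind}_{E_\alpha/F}(\rho_\alpha\otimes\sigma^*).$$
This is well defined, since $\alpha$ is unique up to conjugacy and $\rho_\alpha$ is unique up to a tame character. By (W2), $*$ is a permutation of the irreducible representations. It preserves dimensions and determinants, so it fixes characters. It commutes with duality and with twisting by any character $\chi$ of $W_F$, because $\alpha^\vee$ and $\chi\alpha$ have the same stabilizer as $\alpha$.

Extend $*$ additively, and define $\pi^*$ by $V(\pi^*)=V(\pi)^*$. Property 1 follows from the corresponding properties of $\pi\mapsto V(\pi)$.

### Local factors

Let $\rho=\mathrm{Ind}_{E/F}(\rho_\alpha\otimes\sigma)$ and $\rho'=\mathrm{Ind}_{E'/F}(\rho_\beta\otimes\sigma')$ be irreducible, where $E=E_\alpha$ and $E'=E_\beta$. Mackey's formula and (E1) give
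$$e_F(\rho^*\otimes\rho'^*-\rho\otimes\rho')=\prod_{w\in W_E\backslash W_F/W_{E'}}e_{E\cdot wE'}\big(\rho_\alpha\otimes{}^w\!\rho_\beta\otimes T_w\big),$$
where
$$T_w=\sigma^*\otimes{}^w\sigma'^*-\sigma\otimes{}^w\sigma'.$$
Each $T_w$ is tame, of dimension $0$ and trivial determinant. By (E4), the wild part of $\rho_\alpha\otimes{}^w\!\rho_\beta$ contributes $1$.

The tame part is zero unless ${}^w\beta\simeq\alpha^\vee$. In that case $wE'=E$, and by Schur's lemma the tame part is a character $\chi$. By (3), it contributes
$$\frac{G_E\big((\chi\sigma)^*\otimes({}^w\sigma')^*\big)}{G_E\big(\chi\sigma\otimes{}^w\sigma'\big)}.$$
If $|\kappa_E|\ne Q$, this is trivially $1$. If $|\kappa_E|=Q$, the inertial characters in the numerator are the $Q_0$-th powers of those in the denominator. The quotient is then $1$, because $G_E$ depends only on inertia and $g(\theta^{Q_0})=g(\theta)$.

Applying this to all unramified twists of $\rho$, we obtain
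$$\varepsilon_0(X,\rho^*\otimes\rho'^*)=\varepsilon_0(X,\rho\otimes\rho').$$
The factor $D$ is also preserved, since $*$ preserves $f$ and commutes with duals and twists. By Lemma 2.1, $*$ preserves all $\gamma$-factors.

If $\rho^*\not\simeq\rho$, then $q^{f(\rho)}$ is a power of $Q$. So both $\rho$ and $\rho^*$ are $\nu$-invariant. Hence $(\pi^*)_b\simeq\pi_b$ for every generic $\pi$. By (R3), $*$ preserves $L$-factors. It therefore preserves $\varepsilon$-factors as well, which proves property 2.

### Nontriviality

Let $E/F$ be unramified with $|\kappa_E|=Q$, and take $\eta$ as in (6). The stabilizer of $\alpha=\eta|_{P_F}$ is $W_E$. By (W2), it suffices to find tame irreducible representations $\sigma$ of $W_E$, of infinitely many dimensions, with $\sigma^*\not\simeq\sigma$.

Write $Q=Q_0^s$ with $s\ge2$, and let $r>\ell$ be prime. Let $\theta$ be a character of $\kappa_{E_r}^\times$ whose order $d$ is the prime-to-$\ell$ part of $Q^r-1$. As in Step 2 of §3,
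$$d\ge\frac{Q^r-1}{Q-1}>Q^{r-1}.$$
In particular $\theta^Q\neq\theta$, so $\theta$ has $r$ conjugates. It therefore gives an irreducible representation $\sigma=\sigma(\Theta)$ of dimension $r$.

Suppose that $\sigma^*\simeq\sigma$. Then $Q_0\equiv Q^i\pmod d$ for some $i$. So the order of $Q_0$ modulo $d$ divides both $si-1$ and $sr$, and hence divides $r$. This gives $d<Q_0^r\le Q^{r-1}$, a contradiction. Property 3 follows. ∎

**Example.** Take $F=\mathbb Q_2$, $\ell=3$, $Q=4$ and $Q_0=2$. A character $\theta$ of $\mathbb F_{16}^\times$ of order $5$ has orbit $\{\theta,\theta^4\}$ over $\mathbb F_4$. The permutation exchanges this orbit with $\{\theta^2,\theta^3\}$. So it already moves supercuspidal $\overline{\mathbb F}_3$-representations of $\mathrm{GL}_4(\mathbb Q_2)$.
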